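\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{convention}[equation]{Convention}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}

\title[Spirals on large fullerenes]{The spiral conjecture fails for a positive proportion of fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Manolopoulos, May and Down conjectured that the faces of every fullerene can be unwound in one spiral. There are counterexamples, but only two of them have at most $400$ atoms. We prove that, in every sufficiently large even size, a positive proportion of all fullerenes have no spiral and a positive proportion have one. We also show that the fullerenes with a spiral have a natural density, which lies strictly between $0$ and $1$.
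\end{abstract}
\maketitle

\section*{Introduction}
A fullerene is a trivalent graph on the sphere whose faces are pentagons and hexagons. The usual way to name one is to peel off its faces in a tight spiral and to record the positions of the twelve pentagons (see \cite{atlas}). The spiral conjecture of Manolopoulos--May--Down \cite{mmd} asserted that this can always be done. Manolopoulos--Fowler \cite{mf} found a counterexample with $380$ atoms, which left the question of how much of the conjecture survives: does almost every fullerene have a spiral, or almost none? In this paper we prove that neither is the case.

\smallskip

The earlier evidence is computational. An exhaustive search by Brinkmann--Goedgebeur--McKay \cite{bgm} found only two exceptions with at most $400$ atoms. Larger ones were listed by Fowler--Cremona \cite{fc}, among fullerenes whose pentagons form four fused triples, and by Yoshida--Fowler \cite{yf}, among fullerenes with threefold dihedral symmetry. Wirz--Tonner--Avery--Schwerdtfeger \cite{wtas} obtained more by subdivision. For recent accounts, and for generalized spirals that are allowed to jump, see \cite{bbs,wsa}. All of these counterexamples have non-trivial symmetry, so they lie in a set of density zero. To our knowledge, no positive lower bound was known for the proportion of fullerenes with a spiral, or for the proportion without one.

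\smallskip

The setting for the asymptotic question is due to Thurston \cite{thurston}, who parameterized the dual triangulations by orbits of vectors in an Eisenstein lattice of signature $(1,9)$. By Engel--Smillie \cite{es,egs}, the number of fullerenes with $2n$ atoms has order $n^9$. Let $F^+(n)$ and $F^-(n)$ count the oriented ones with and without a spiral. Our main results (Theorems \ref{thmno}, \ref{thmyes} and \ref{thmlaw}) give
$$F^\pm(n)=\left(\alpha^\pm(n)+o(1)\right)n^9,$$
where $\alpha^+$ and $\alpha^-$ are uniform limits of periodic functions, and both are bounded below by a positive constant. In particular, the spiral conjecture holds on a set of fullerenes whose natural density exists and is neither $0$ nor $1$.

\smallskip

The first step is to describe a spiral by shortest paths. It visits the faces in the lexicographic order of certain shortest paths from the initial face, and away from that face each of these paths turns at most once. Thus the order of two faces in a spiral can be decided by drawing a bounded number of straight lines.

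\smallskip

The second step is to construct two families with the full number of parameters. For the family without spirals, we start from a flat tetrahedron, the shape underlying the examples of \cite{mf,fc}, and split each corner into three cone points. A spiral that approaches a corner from a direction oblique to the lattice is trapped there. On a generic tetrahedron, at least two corners are oblique from any starting point. The family with spirals is built one ring at a time. In both cases, the circle method counts the members of a given size.

\smallskip

The last step is to show that, locally in Thurston's lattice, the existence of a spiral is decided by finitely many linear inequalities and congruences. Together with an estimate for the number of long thin fullerenes, this gives the asymptotic formula.

\smallskip

The paper is arranged as follows. Sections \ref{sectcount} and \ref{sectthurston} contain the background on lattice points and on Thurston's parameterization. Spirals are related to shortest paths in section \ref{sectspiral}. The two families are constructed in sections \ref{sectno} and \ref{sectyes}, and the asymptotic formula is proved in section \ref{sectlaw}.

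\smallskip

Our arguments do not give the numerical value of the density. We also leave open whether the ratio $\alpha^+/\alpha^-$ is constant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattice points on quadrics}\label{sectcount}
We collect here the counting results used later. Let $Q$ be a $\bZ$-valued quadratic form on $\bZ^s$, with bilinear form $B(u,v)=Q(u+v)-Q(u)-Q(v)$. Let $\mu$ be the measure $dv/dQ$ on the real quadric $\{Q=1\}$. The following is the classical Hardy--Littlewood formula (see Birch \cite{birch} and Heath-Brown \cite{hb}, and Schmidt \cite{schmidt} for the inhomogeneous polynomials that arise from congruence conditions).

\begin{proposition}\label{prophl}
Assume that $Q$ has rank at least $5$, and let $A=a+q\bZ^s$ be a congruence class. For every compactly supported continuous function $w$ on $\bR^s$,
$$\sum_{v\in A,\ Q(v)=n}w\left(\frac{v}{\sqrt n}\right)=\left(\fS_A(n)\int w\,d\mu+o(1)\right)n^{s/2-1}\qquad(n\to\infty),$$
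where
$$\fS_A(n)=\sum_{k\ge1}\ \sum_{j\in(\bZ/k)^*}(qk)^{-s}\sum_{u\in(\bZ/k)^s}e^{2\pi i j(Q(a+qu)-n)/k}.$$
The sum over $k$ converges absolutely and uniformly in $n$. \qed
\end{proposition}

In particular, $\fS_A$ is bounded and is a uniform limit of periodic functions of $n$. The formula is usually stated for boxes or for smooth weights, and the version above follows by approximation from above and below. For the same reason, it holds for bounded compactly supported $w$ whose discontinuities have $\mu$-measure zero.

\smallskip

Suppose that $B$ has rank at least $r$ modulo every prime. For $j$ prime to $k$, expanding the square gives
\begin{equation}\label{gauss}
\Bigl|k^{-s}\sum_{u\in(\bZ/k)^s}e^{2\pi ijQ(u)/k}\Bigr|^2\le k^{-s}\,\#\{u\mid B(u,\cdot)\equiv0 \bmod k\}\le k^{-r}.
\end{equation}

\begin{corollary}\label{corcone}
Assume that $B$ has rank at least $6$ modulo every prime, and let $U\subset\bR^s$ be an open cone on which $Q$ takes a positive value. Then there is $c>0$ such that, for all large $n$, the cone $U$ contains at least $c\,n^{s/2-1}$ integral solutions of $Q(v)=n$.
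\end{corollary}
\begin{proof}
By (\ref{gauss}), $\fS_{\bZ^s}(n)\ge1-\sum_{k\ge2}\varphi(k)k^{-3}=2-\zeta(2)/\zeta(3)>\frac12$. Apply Prop.~\ref{prophl} to a bump function supported in $U$.
\end{proof}

\begin{notation}
Put $e_j=e^{\pi ij/3}$ and $\theta=i\sqrt3$. The Eisenstein integers $\calE=\bZ e_0+\bZ e_1$ are the vertices of the \emph{standard triangulation} of $\bC$ by unit equilateral triangles. Determinants are taken in the basis $e_0,e_1$. For $z=\xi e_0+\eta e_1$, also written $(\xi,\eta)$, we set
$$\ell_1(z)=\xi,\qquad\ell_2(z)=\eta,\qquad\ell_3(z)=-\xi-\eta,\qquad\|z\|=\max_i|\ell_i(z)|.$$
The norm $\|\cdot\|$ gives the graph distance on $\calE$. Multiplication by $e_1$ permutes the three functions $|\ell_i|$.
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of Thurston's parameterization}\label{sectthurston}
It is convenient to work with the dual graph throughout.

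\begin{convention}
A \emph{fullerene} is a simplicial triangulation $T$ of the oriented sphere in which every vertex has degree $5$ or $6$. Its triangles are the atoms of the introduction, and its vertices are the faces. We count fullerenes with $2n$ triangles up to orientation preserving isomorphism. Identifying mirror images changes the counts by a factor of at most $2$.
\end{convention}

\subsection{The lattice}
Let $\Lambda_0$ be the sum of two copies of the negative definite Eisenstein $E_8$ lattice, with its Hermitian form $h$ scaled so that roots have norm $-3$. Extend $h$ to $\Lambda=\calE\oplus\Lambda_0\oplus\calE$ by
$$h(v,v)=\theta(z\bar c-c\bar z)+h(y,y)\qquad\textrm{for }v=(c,y,z).$$
We take $h$ to be linear in the first variable. Its values lie in $\theta\calE$, and
$$Q(v)=\tfrac13h(v,v)=\det(z,c)+Q(y)$$
is a $\bZ$-valued quadratic form whose bilinear form is unimodular, on $\Lambda_0\cong\bZ^{16}$ and on $\Lambda\cong\bZ^{20}$. Let $\Gamma$ be the unitary group of $\Lambda$. It acts properly on $V^+=\{v\in\Lambda\otimes_\bZ\bR\mid Q(v)>0\}$.

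\smallskip

A \emph{framed cone sphere} is an oriented sphere with a flat metric, whose cone angles lie in $\{\frac\pi3,\frac{2\pi}3,\dots,\frac{5\pi}3\}$, together with a parallel field of six equally spaced directions. The next theorem is due to Thurston \cite{thurston}. The explicit form of $\Lambda$ and $\Gamma$ is due to Allcock \cite[\S5]{allcock} and Laza \cite[Cor.~2.6]{laza}; see also Engel--Smillie \cite[\S\S2--3]{es}.

\begin{theorem}[Thurston]\label{thmthurston}
There is a bijection $v\mapsto S_v$ from $\Gamma\backslash V^+$ to the isomorphism classes of framed cone spheres, with the following properties.
\begin{itemize}
\item[i)] $S_v$ has a triangulation $T_v$ by unit equilateral triangles, with edges in the six directions, if and only if $v\in\Lambda$. The number of triangles is $2Q(v)$.
\item[ii)] If $v_0$ has trivial stabilizer, then $S_{v_0}$ has twelve cone points. A geodesic triangulation with vertices at these points persists for $v$ near $v_0$, and its edge vectors are given by $\calE$-linear forms $\Lambda\to\calE$.
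\item[iii)] The quotient has a single cusp. That is, for every $\epsilon>0$, the set of $v$ with $Q(v)=1$ and $|c(gv)|^2\ge\epsilon$ for all $g\in\Gamma$ is compact modulo $\Gamma$. \qed
\end{itemize}
\end{theorem}

\subsection{The contribution of the cusp}
Vectors with small $c$ correspond to long thin tubes. We need to know that there are few of them in each size.

\begin{lemma}\label{lemmacusp}
The number of $\Gamma$-orbits containing a vector $(c,y,z)\in\Lambda$ with $Q=n$ and $|c|^2<\epsilon n$ is $O(\epsilon^9n^9)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Since $n>0$, we have $c\ne0$. Fix $c$, and let $g$ be the largest rational integer dividing it. For every $u\in\Lambda_0$ there is $\nu\in\calE$, unique modulo $\bZ$, with $\theta(\nu-\bar\nu)=-h(u,u)$. A direct computation shows that
$$(c,y,z)\mapsto\left(c,\ y+cu,\ z-\theta^{-1}h(y,u)+\nu c\right)$$
belongs to $\Gamma$. Thus we may take $y$ in a fixed set of $|c|^{16}$ representatives of $\Lambda_0/c\Lambda_0$, and then take $z$ modulo $\bZ c$. The equation $\det(z,c)=n-Q(y)$ has $g$ solutions modulo $\bZ c$ if $Q(y)\equiv n\bmod g$, and none otherwise. By (\ref{gauss}) with $r=16$, the proportion of $y$ satisfying this congruence is at most $g^{-1}\sum_{k\mid g}\varphi(k)k^{-8}\le2/g$. So each $c$ contributes at most $2|c|^{16}$ orbits, and it remains to sum over $c$.
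\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spirals and shortest paths}\label{sectspiral}
In this section $T$ is a fullerene with $m$ vertices. Every $3$-cycle of $T$ bounds a triangle, since the dual graph is cyclically $5$-edge-connected (Do\v{s}li\'c \cite{doslic}). The \emph{left apex} of a directed edge is the third vertex of the triangle on its left. The definition of \cite{mmd,atlas} reads as follows.

\begin{definition}\label{defspiral}
Let $x_1,\dots,x_m$ be an ordering of the vertices. For $j\le k$, say that $x_j$ is \emph{open at time $k$} if it has a neighbor outside $\{x_1,\dots,x_k\}$. The ordering is a \emph{spiral} if, for all $k<m$, the vertex $x_{k+1}$ is adjacent both to $x_k$ and to the first vertex that is open at time $k$.
\end{definition}

In a spiral, $x_1x_2x_3$ is a triangle. We call the spiral \emph{positive} if this triangle is oriented counterclockwise. Every spiral is positive on $T$ or on its mirror image.

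\begin{lemma}\label{lemmaleft}
\begin{itemize}
\item[i)] Let $x_1,\dots,x_m$ be a Hamiltonian path such that the left apex of $x_kx_{k+1}$ precedes $x_k$ for all $k\ge2$. Then it is a positive spiral.
\item[ii)] In a positive spiral, for $k\ge2$, the left apex of $x_kx_{k+1}$ is the first vertex open at time $k$. It is also the earliest neighbor of $x_{k+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Under either hypothesis, we prove the following by induction for $3\le k<m$. The full subcomplex $D_k$ on $x_1,\dots,x_k$ is a disc, and its boundary, followed with $D_k$ on the left, lists the boundary vertices in increasing order from some $p_k$ to $x_k$. This is clear for $k=3$.

Assume it for $k$. As $D_k$ is full, the outer triangle on a boundary edge has its third vertex outside $D_k$. Hence the open vertices are exactly the boundary vertices, and the first is $p_k$. Let $y$ be the third vertex of the outer triangle on $x_kp_k$. Among the neighbors of $x_k$ outside $D_k$, the vertex $y$ is the only one adjacent to $p_k$. It is also the only one for which the edge from $x_k$ has its left apex in $D_k$. So under either hypothesis $x_{k+1}=y$, and the left apex of $x_ky$ is $p_k$. Every earlier neighbor of $y$ is open at time $k$, so $p_k$ is the earliest.

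Suppose that $k+1<m$. Both $\{x_1,\dots,x_k\}$ and $\{x_{k+2},\dots,x_m\}$ are connected. By planarity, the neighbors of $y$ in $D_k$ form a single proper arc of its link. This arc is a path in $\partial D_k$ containing the edge $x_kp_k$, and $D_{k+1}$ is obtained by attaching the cone over it. The statement for $k+1$ follows.
\end{proof}

Fix a directed edge $x_1x_2$. The \emph{code} of an edge path $(g_0,\dots,g_d)$ with $g_0=x_1$ is the sequence $(\beta_0,\dots,\beta_{d-1})$ defined as follows. For $i\ge1$, $\beta_i\in[0,\deg g_i)$ counts the triangles at $g_i$ counterclockwise from $g_ig_{i-1}$ to $g_ig_{i+1}$. These are the triangles on the right of the path. The entry $\beta_0$ is counted in the same way, starting from the edge $x_1x_2$. At a vertex of degree $6$, the entry $3$ means going straight and the entry $4$ means turning left by $\frac\pi3$.

\begin{definition}
Order the paths from $x_1$ first by length, and then lexicographically by code. We write $\gamma(y)$ for the least path ending at $y$, and $d(y)$ for its length.
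\end{definition}

\begin{lemma}\label{lemmaorder}
In a positive spiral starting with $x_1,x_2$, a vertex $y$ precedes a vertex $y'$ if and only if $\gamma(y)<\gamma(y')$.
\end{lemma}
\begin{proof}
For $y\ne x_1$, let $p(y)$ be the earliest neighbor of $y$. Let $\gamma'(y)$ be the path from $x_1$ to $y$ obtained by iterating $p$. We show by induction that $\gamma'(x_k)<\gamma'(x_{k+1})$, the case $k=1$ being clear. By Lemma~\ref{lemmaleft}, $p(x_k)$ precedes or equals $p(x_{k+1})$. If it precedes, the claim follows from the inductive hypothesis. If they are equal, the same lemma shows that $x_{k+1}$ comes directly after $x_k$ counterclockwise around this vertex. Then the two codes differ only in the last entry, which increases by one.

It remains to see that $\gamma=\gamma'$, by induction on $d(y)$. The path $\gamma(y)$ extends $\gamma(u)=\gamma'(u)$ for some neighbor $u$ of $y$. Since $\gamma'(u)\ge\gamma'(p(y))$, we get $\gamma(y)\ge\gamma'(y)$, and equality follows from minimality.
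\end{proof}

\begin{lemma}\label{lemmaturn}
Let $\gamma(y)=(g_0,\dots,g_d)$. For all $2\le i<d$, with at most one exception, there are three triangles on each side of the path at $g_i$. At an exceptional vertex there are exactly two triangles on the left.
\end{lemma}
\begin{proof}
A shortest path has at least two triangles on each side of each interior vertex. Suppose that $\beta_i=2$ for some $i\ge2$. Replacing $g_i$ by the common neighbor of $g_{i-1}$ and $g_{i+1}$ on the right lowers $\beta_{i-1}$, which is impossible. So $\beta_i\ge3$. The number of triangles on the left is therefore $2$ or $3$, and if it is $3$ then $\beta_i=3$.

Suppose that this number is $2$ at $g_i$ and at $g_j$, where $i<j$, and $3$ in between. The left apexes of the edges from $g_i$ to $g_j$ form a path of length $j-i-1$. Its ends are adjacent to $g_{i-1}$ and $g_{j+1}$. This shortens $\gamma(y)$ by one, a contradiction.
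\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fullerenes without a spiral}\label{sectno}
We now construct the counterexamples.

\begin{theorem}\label{thmno}
There is $c>0$ such that $F^-(n)\ge c\,n^9$ for all large $n$.
\end{theorem}

The family is defined in \S\ref{sectsplit}, and its parameters are chosen in \S\ref{sectparam}. The main point is Prop.~\ref{proptrap}. The count is made in \S\ref{proofno}.

\subsection{Splitting the corners of a tetrahedron}\label{sectsplit}
Let $L=\bZ\lambda_1+\bZ\lambda_2\subset\calE$, with $\det(\lambda_1,\lambda_2)>0$. Let $G$ be the group of maps $z\mapsto\pm z+2\lambda$ with $\lambda\in L$. The quotient $P=\bC/G$ is a sphere made of $4\det(\lambda_1,\lambda_2)$ unit triangles. It has four cone points of angle $\pi$, the images of $L$, which we call the \emph{tips}.

\smallskip

We split each tip by reversing the operation that merges two cone points (cf.~\cite{thurston}). Place the tip at the origin, and choose $q,r\in\calE$ with $q$ small compared to $L$ and $r/q$ close to $e_{-1}/10$.
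\begin{itemize}
\item[1)] Remove the image of the rhombus with vertices $\pm q,\pm\theta q$. This is a digon made of two right triangles. Glue its two sides together. The points $\theta q$ and $q$ become cone points of angles $\frac{5\pi}3$ and $\frac{4\pi}3$.
\item[2)] The triangle with vertices $q$, $q+r$, $q+e_2r$ occupies half of the angle at $q$. With the congruent triangle in the other half, it forms a digon around $q$. Remove this digon and glue its sides. The points $q+r$ and $q+e_2r$ become cone points of angle $\frac{5\pi}3$.
\end{itemize}
Both gluing maps are rotations by $\frac\pi3$ about points of $\calE$, so the standard triangulation descends to the new surface. The two digons have the areas of $4|q|^2$ and $2|r|^2$ unit triangles. Doing this at the four tips, we obtain a triangulation $T$ with all degrees $5$ or $6$. It depends on $v=(\lambda_1,\lambda_2,q_1,r_1,\dots,q_4,r_4)\in\calE^{10}$ and has $2Q_-(v)$ triangles, where
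\begin{equation}\label{eqqminus}
Q_-(v)=2\det(\lambda_1,\lambda_2)-\sum_{i=1}^4\left(2|q_i|^2+|r_i|^2\right).
\end{equation}

\subsection{The choice of parameters}\label{sectparam}
Fix $\lambda_1^0,\lambda_2^0\in\bC$ with positive determinant, whose four real coordinates in the basis $e_0,e_1$ are linearly independent over $\bQ$. Put $q_i^0=\epsilon$ and $r_i^0=\epsilon e_{-1}/10$, with $\epsilon>0$ to be chosen. We consider those $v$ for which $v/N$ lies in a small neighborhood of this point $v^0$, for some large real $N$. The rescaled surfaces vary in a compact family, so $T$ is simplicial for large $N$ and hence is a fullerene. We fix three constants in turn.

\smallskip

First, projecting each digon orthogonally onto its seam gives a surjection $P\to T$ that does not increase flat distances. The graph distance in $T$ is at most twice the flat distance, as one sees by pushing a path onto the boundary of each triangle it crosses. So the graph diameter of $T$ is at most $KN$, with $K$ independent of $\epsilon$.

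\smallskip

Second, by linear independence, we can choose $0<\delta<K$ and the neighborhood of $(\lambda_1^0,\lambda_2^0)$ so that
\begin{equation}\label{generic}
|\ell_i(\lambda)|\ge3\delta N\qquad\textrm{and}\qquad|\ell_1(\lambda)+\ell_2(\lambda')|\ge3\delta N
\end{equation}
for all $i$ and all non-zero $\lambda,\lambda'\in L$ with $\|\lambda\|,\|\lambda'\|\le4KN$. These are finitely many conditions. They imply that $\|\lambda\|\ge3\delta N$ for every non-zero $\lambda\in L$.

\smallskip

Third, put $\rho=\lfloor\delta N/100\rfloor$, and take $\epsilon$ so small that the digons lie within distance $\rho-2$ of the tips. Here and below, distances in the plane are measured by $\|\cdot\|$. The part of the plane at distance at least $\rho-1$ from $L$ then covers a common subcomplex of $P$ and $T$, and we lift paths by this covering. Let $a$ be a tip and let $R$ be an integer with $\rho\le R\le100\rho$. The hexagon of radius $R$ about a lift of $a$ maps to a cycle $Z_a(R)$ of length $3R$ in $T$. It bounds a disc $B_a(R)$ containing the three cone points coming from $a$. The discs of different tips are disjoint.

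\begin{definition}
A tip $a$ is \emph{oblique} from a point $x\in P$ if $\min_i|\ell_i(\tilde x-\tilde a)|\ge\delta N$ for all lifts $\tilde x,\tilde a\in\bC$ with $\|\tilde x-\tilde a\|\le2KN$.
\end{definition}

\begin{lemma}\label{lemmatwo}
At least two tips are oblique from any point of $P$.
\end{lemma}
\begin{proof}
Suppose not, and fix a lift $\tilde x$. Then there are three distinct points $a_1,a_2,a_3\in L$ within $2KN$ of $\tilde x$, and indices $i_1,i_2,i_3$, such that $|\ell_{i_j}(a_j-\tilde x)|<\delta N$. If two of the indices agree, the difference of the corresponding points violates the first inequality of (\ref{generic}). Otherwise we may assume $i_j=j$. Since $\ell_1+\ell_2+\ell_3=0$,
$$|\ell_1(a_1-a_3)+\ell_2(a_2-a_3)|=\Bigl|\sum_j\ell_j(a_j-\tilde x)\Bigr|<3\delta N,$$
which violates the second.
\end{proof}

\subsection{The spiral near an oblique tip}
Suppose that $T$ has a spiral, with first vertex $x_1$. From now on we use only (\ref{generic}), the diameter bound, and the agreement of $T$ with $P$ away from the tips. These are preserved by the reflection $(\xi,\eta)\mapsto(\eta,\xi)$, so we may assume that the spiral is positive.

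If $x_1\in B_b(\rho)$ for some tip $b$, put $x=b$. Otherwise put $x=x_1\in P$. Let $a$ be a tip that is oblique from $x$, and place a lift of $a$ at the origin. Note that $x_1\notin B_a(99\rho)$, and that the functions $|\ell_i|$ are well defined on the cycles $Z_a(R)$.

\begin{lemma}\label{lemmafront}
To each vertex $w\in Z_a(2\rho)$ one can associate a function $f_w\in\{|\ell_1|,|\ell_2|,|\ell_3|\}$ such that:
\begin{itemize}
\item[i)] $d(z)\le d(w)+2\rho-f_w(z)$ for every vertex $z\in Z_a(12\rho)$;
\item[ii)] if $f_w(w)=0$, then every vertex of $Z_a(12\rho)$ precedes $w$ in the spiral.
\end{itemize}
\end{lemma}
\begin{proof}
Let $y$ be the first vertex of $\gamma(w)=(g_0,g_1,\dots)$ on $Z_a(2\rho)$, and choose a lift $\tilde y$ with $\|\tilde y\|=2\rho$. Lift $\gamma(w)$ backwards from $\tilde y$. Stop on reaching $g_1$ or a point at distance $30\rho$ from $L\setminus\{0\}$, whichever happens first, and call the endpoint $z_0$. Then $z_0$ is within $30\rho$ of a lift of $x$ or of a non-zero point of $L$, and that point has norm at most $KN+32\rho\le2KN$. By obliqueness or by (\ref{generic}),
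$$|\ell_i(z_0)|\ge70\rho\qquad\textrm{for }i=1,2,3.$$
In particular, the lifted path from $z_0$ to $\tilde y$ is not straight. By Lemma~\ref{lemmaturn}, it makes exactly one turn, to the left by $\frac\pi3$. Rotate the plane by a multiple of $\frac\pi3$ so that it runs first in the direction $e_0$ and then in the direction $e_1$. In the new coordinates $z_0=(-\xi_0,-\eta_0)$ with $\xi_0,\eta_0\ge70\rho$. Put
$$\ell=\xi+\eta,\qquad f_w=|\ell|,\qquad D=d(y)-\ell(\tilde y).$$
Note that $D\le d(w)+2\rho$.

Every vertex of $Z_a(12\rho)$ has a lift $z=(\xi,\eta)$ with $\|z\|=12\rho$ and $\ell(z)\le0$. Consider the path that goes from $z_0$ in the direction $e_0$ to $(\xi,-\eta_0)$, and then in the direction $e_1$ to $z$. It stays within $14\rho$ of the lifted part of $\gamma(w)$, so its distance from $L\setminus\{0\}$ is at least $16\rho$. Its distance from the origin is at least $12\rho$, because $\eta_0\ge70\rho$ and one of $\xi$, $\eta$, $\xi+\eta$ equals $-12\rho$. Hence it projects to $T$. Preceding it by the part of $\gamma(w)$ up to $z_0$, we obtain a path $\gamma_z$ from $x_1$ to $z$ of length $D+\ell(z)=D-f_w(z)$. This proves i).

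Now assume $f_w(w)=0$. We claim that the part of $\gamma(w)$ from $y$ to $w$ has length at least $|\ell(\tilde y)|$. If its length is at least $2\rho$, this is clear. Otherwise it stays between $Z_a(\rho)$ and $Z_a(3\rho)$. It then lifts to a path from $\tilde y$ to a point where $\ell=0$, and $\ell$ changes by at most one along each edge. The claim follows, and it gives $d(w)\ge D$.

If $\ell(z)<0$, then $\gamma_z$ is shorter than $\gamma(w)$. The only other vertex of $Z_a(12\rho)$ is the image of $z=(12\rho,-12\rho)$. For this lift, $\gamma_z$ is no longer than $\gamma(w)$. The two paths agree up to the turning point, where the code of $\gamma_z$ has the entry $3$ and that of $\gamma(w)$ has the entry $4$. So in all cases $\gamma(z)\le\gamma_z<\gamma(w)$, and ii) follows from Lemma~\ref{lemmaorder}.
\end{proof}

\begin{proposition}\label{proptrap}
The last vertex of the spiral lies in $B_a(12\rho)$.
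\end{proposition}
\begin{proof}
Take any vertex $u\in Z_a(2\rho)$, and let $w\in Z_a(2\rho)$ be the vertex with $f_u(w)=0$. We show that all of $Z_a(12\rho)$ precedes $w$. If $f_w=f_u$, this is Lemma~\ref{lemmafront} ii). Otherwise $\max(f_u,f_w)\ge6\rho$ on $Z_a(12\rho)$, since $\ell_1+\ell_2+\ell_3=0$. Also $d(u)\le d(w)+3\rho$, since $Z_a(2\rho)$ has length $6\rho$. Applying Lemma~\ref{lemmafront} i) to both $u$ and $w$, we get
$$d(z)\le d(w)+5\rho-6\rho<d(w)\qquad\textrm{for }z\in Z_a(12\rho),$$
and Lemma~\ref{lemmaorder} applies.

A spiral is a Hamiltonian path. After visiting $w$ it cannot cross $Z_a(12\rho)$, so it ends inside this cycle.
\end{proof}

\subsection{Proof of Thm.~\ref{thmno}}\label{proofno}
By Lemma~\ref{lemmatwo} and Prop.~\ref{proptrap}, the last vertex of a spiral on $T$ would lie in two disjoint discs. Hence $T$ has no spiral, for every sufficiently large $v\in\calE^{10}$ in an open cone around $v^0$.

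\smallskip

The bilinear form of (\ref{eqqminus}) has rank at least $8$ modulo every prime. Indeed, modulo $2$ each $|r_i|^2$ contributes $2$, and modulo an odd prime the determinant contributes $4$ and each $|r_i|^2$ at least $1$. By Cor.~\ref{corcone} with $s=20$, the number of these $v$ with $Q_-(v)=n$ is at least a constant times $n^9$.

\smallskip

It remains to see that a given $T$ arises from boundedly many $v$. Each step of \S\ref{sectsplit} is undone by cutting along the seam and inserting a digon, whose shape is fixed and whose size is determined by the seam. The seam is a straight segment of length $O(N)$ between two cone points. The number of such segments is bounded, because the rescaled surfaces vary in a compact family. So $T$ determines $P$, together with the digons, up to boundedly many choices. These data determine $v$ up to the choice of a tip as origin, of units of $\calE$, and of a basis of $L$ of norm $O(N)$. \qed

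\begin{remark}
Replacing $v$ by $kv$ subdivides each triangle of $T$ into $k^2$ triangles, so our family is closed under subdivision. This is consistent with the conjecture of \cite{wtas} that subdivision preserves the absence of a spiral. We do not prove that conjecture.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fullerenes with a spiral}\label{sectyes}
For the opposite bound, we construct the fullerene and the spiral at the same time.

\begin{theorem}\label{thmyes}
There is $c>0$ such that $F^+(n)\ge c\,n^9$ for all large $n$.
\end{theorem}

The family has $22$ integer parameters, two more than before, because it also records the starting point.

\subsection{Adding a ring}\label{sectring}
Consider a triangulated disc, with boundary cycle $C$ directed so that the disc is on its left. Suppose that a final degree is prescribed at each vertex of $C$. The \emph{index} $\kappa$ of such a vertex is the number of triangles still missing there, minus $3$. Vertices of non-zero index are \emph{corners}, and the arcs between consecutive corners are \emph{sides}. Only the indices $1,0,-1,-2$ will occur.

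\smallskip

We add a ring in two stages. First, at each vertex of index $-2$, we glue one triangle to the two boundary edges. This removes the vertex from the boundary and lowers the indices of its two neighbors by one. Second, we put a triangle with a new apex on each boundary edge, and at each vertex of index $\kappa$ we insert $\kappa+1$ triangles between the two adjacent ones. For $\kappa=-1$ this means that these two triangles are glued to each other. Let $C'$ be the new boundary cycle. The ring has $|C|+|C'|$ triangles, and every edge of $C'$ has its left apex on $C$.

\smallskip

If a new vertex is given degree $6$ and has $j$ neighbors on $C$, its index is $2-j$. The evolution of the boundary can be read off from this.
\begin{itemize}
\item[i)] Each corner persists with the same index, except as in iii).
\item[ii)] The length of a side between corners of indices $\kappa,\kappa'$ changes by $t(\kappa)+t(\kappa')-1$, where $t(1)=1$, $t(-1)=0$ and $t(-2)=-1$.
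\item[iii)] A side of length $1$ between corners of indices $-1,-1$, or $-2,1$, disappears. Its ends merge into one corner, of index $-2$ or $-1$ respectively.
\end{itemize}
We use these rules only when no other kind of side becomes short, and when the two sides next to a disappearing side are long. Giving degree $5$ to a vertex in the interior of a side creates a new corner of index $-1$.

\subsection{The family}\label{sectfamily}
Choose integers $a_j,b_j,c_j,d_j$ for $j\in\bZ/6$, such that each $(a_j,b_j,c_j,d_j)/N$ is close to $(10,11,12,13)$ for some large $N$. Put $R=2d_0-c_0$, which is close to $14N$. Start with a vertex $x_1$ of degree $6$ and its link $C_1$, and add rings to obtain cycles $C_2,\dots,C_R$. At first $C_r$ has six corners of index $1$ and six sides of length $r$, numbered by $j$ in the direction of $C_r$. All vertices receive degree $6$, except for two coming from each side, chosen as follows.

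\smallskip

On $C_{a_j}$, give degree $5$ to the vertex at distance $a_j+b_j-d_j$ from the beginning of the $j$-th side. The side splits into two, whose lengths $a_j+b_j-d_j$ and $d_j-b_j$ stay constant. On $C_{b_j}$, give degree $5$ to the vertex at distance $c_j-b_j$ after the new corner. There are now three sides, of lengths
$$a_j+b_j-d_j,\qquad c_j-b_j,\qquad d_j-c_j,$$
between corners of indices $1,-1,-1,1$. The middle one disappears at $r=c_j$, leaving a corner of index $-2$. The third then shrinks and disappears at $r=d_j$, leaving a corner of index $-1$. The first survives. By rule ii), its length never increases, and on $C_R$ it equals
$$s_j=a_j+b_j+c_j-2d_j+d_{j-1}-R,$$
which is close to $6N$.

\smallskip

Thus $C_R$ has six corners of index $-1$. We impose the two real linear conditions
\begin{equation}\label{closing}
\sum_js_je_{-j}=0,
\end{equation}
which hold when the six quadruples are equal. Then the standard triangulation contains a convex hexagon $H$ with sides $s_0,\dots,s_5$ in clockwise order. Gluing $H$ to $C_R$ gives a fullerene $T$.

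\smallskip

For $0\le r\le R$, with $|C_0|=0$ and $u_+=\max(u,0)$, the rules give
$$|C_r|=6r-\sum_j\bigl((r-a_j)_++(r-b_j)_++(r-c_j)_+-(r-d_j)_+\bigr).$$
Adding up the rings and the hexagon, we find that $T$ has $2Q_+$ triangles, where
\begin{equation}\label{eqqplus}
\begin{split}
2Q_+={}&6R^2-\sum_j\bigl((R-a_j)^2+(R-b_j)^2+(R-c_j)^2-(R-d_j)^2\bigr)\\
&+(s_0+s_1+s_2)^2-s_0^2-s_2^2-s_4^2.
\end{split}
\end{equation}

\subsection{The spiral}
We first deal with the hexagon. A \emph{lattice polygon} will mean a bounded non-empty intersection of closed half-planes whose boundaries are lines of the standard triangulation. It may be a segment or a point. Its extreme points lie in $\calE$.

\begin{lemma}\label{lemmapeel}
Let $W$ be a lattice polygon and $p$ an extreme point. There is an edge path from $p$ that visits each point of $W\cap\calE$ exactly once, such that the left apex of each edge is outside $W$ or was visited earlier.
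\end{lemma}
\begin{proof}
This is clear for a segment or a point. Otherwise, rotate $W$ so that the side leaving $p$ clockwise is the top side, with direction $e_0$. Follow this side to its end $q$. Removing the top row leaves a smaller lattice polygon $W'$. The next lattice point $p'$ on $\partial W$ is $q+e_5$ or $q+e_4$, and it is an extreme point of $W'$. All edges from $p$ to $p'$ have their left apex outside $W$. We continue from $p'$ by induction.
\end{proof}

\begin{proposition}\label{propspiral}
The fullerene $T$ of \S\ref{sectfamily} has a spiral starting at $x_1$.
\end{proposition}
\begin{proof}
We choose a directed edge $l_rf_r$ of each $C_r$. Let $l_1f_1$ be the side numbered $0$, and let $f_{r+1}$ be the apex placed on the edge $l_rf_r$. For this to be defined, neither $l_r$ nor $f_r$ may have index $-2$. By the construction of \S\ref{sectring}, $l_r$ is the corner at the beginning of side $0$ for $r\le d_5$. This corner has index $1$ for $r<d_5$, and index $-1$ from then on. For $r>d_5$, it is the vertex $f_r$. In each case, for $r>1$, the other end of the edge has index $0$. So the definition makes sense, and $f_R$ is a corner of $H$.

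Start at $x_1$. For $r=1,\dots,R-1$ in turn, go to $f_r$ and follow $C_r$ around to $l_r$. Then go to $f_R$ and follow the path in $H$ given by Lemma~\ref{lemmapeel}. This is a Hamiltonian path. The left apex of an edge of $C_r$ lies on $C_{r-1}$, or is $x_1$, and the left apex of $l_rf_{r+1}$ is $f_r$. An edge of the path in $H$ either has its left apex at an earlier vertex of $H$, or is a directed edge of $C_R$. Lemma~\ref{lemmaleft} i) applies.
\end{proof}

\subsection{Proof of Thm.~\ref{thmyes}}
The integral solutions of (\ref{closing}) form a lattice $M$ of rank $22$. The construction applies to all large points of $M$ in an open cone. The quadratic form $Q_+$ takes positive integer values at these points, so it is $\bZ$-valued on $M$.

Consider the sublattice where $c_0=0$, and where $d_j=0$ and $a_j+b_j+c_j=0$ for all $j$. There $R=0$ and all $s_j=0$, so it lies in $M$, and (\ref{eqqplus}) becomes
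$$Q_+=-a_0^2-\sum_{j=1}^5\left(a_j^2+a_jb_j+b_j^2\right).$$
The associated bilinear form has rank $6$ modulo $3$, and rank at least $10$ modulo any other prime. By Cor.~\ref{corcone} with $s=22$, the number of admissible parameters with $Q_+=n$ is at least a constant times $n^{10}$.

The cycle $C_r$ consists of the vertices at distance $r$ from $x_1$. Hence $T$ and the directed edge $x_1f_1$ determine the rings, the numbering of the sides, and the parameters. Since $T$ has $6n$ directed edges, the theorem follows. \qed

\begin{remark}
In both families, no two vertices of degree $5$ are adjacent. So Theorems \ref{thmno} and \ref{thmyes} also hold for fullerenes with isolated pentagons.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The density of fullerenes with a spiral}\label{sectlaw}
We now pass from lower bounds to an asymptotic formula. Call a function on $\bZ$ \emph{limit periodic} if it is a uniform limit of periodic functions. Such a function is bounded and has a mean value.

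\begin{theorem}\label{thmlaw}
There are limit periodic functions $\alpha^+$ and $\alpha^-$, bounded below by a positive constant, such that
$$F^\pm(n)=\left(\alpha^\pm(n)+o(1)\right)n^9.$$
In particular, among the fullerenes with at most $2n$ triangles, the proportion with a spiral converges as $n\to\infty$ to a number strictly between $0$ and $1$.
\end{theorem}

The new ingredient is a local description of the set of $v\in\Lambda$ for which $T_v$ has a spiral. It is given in \S\ref{sectdef}, and the proof is completed in \S\ref{prooflaw}.

\subsection{Linear inequalities and congruences}\label{sectdef}
A relation between integer variables is \emph{definable} if it can be written using addition, order, logical connectives and quantifiers over $\bZ$. By Presburger's theorem \cite{presburger}, every definable subset of $\bZ^s$ is a finite Boolean combination of affine linear inequalities and congruences.

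\begin{proposition}\label{propdef}
Let $v_0\in V^+$ have trivial stabilizer. There are an open cone $U\ni v_0$ and a definable set $\Sigma\subset\Lambda$ such that, for all large $v\in U\cap\Lambda$, the triangulation $T_v$ is a fullerene, and it has a spiral if and only if $v\in\Sigma$.
\end{proposition}
\begin{proof}
We first describe $T_v$ by formulas that are uniform in $v$. Choose a rational linear form $N$ with $N(v_0)>0$. For $v$ in a small cone $U$, identify $S_v$ with $S_{v_0}$ by the map that is affine on the geodesic triangles of Thm.~\ref{thmthurston} ii). Call a point \emph{rational} if its barycentric coordinates are rational. The vector between two rational points, developed along a fixed path, is a $\bQ$-linear function of $v$.

The norm $\|\cdot\|$ defines a path metric on $S_v$. Cover $S_{v_0}$ by finitely many open balls with rational centers and radii $t_iN(v_0)$, where $t_i\in\bQ$. Choose them so that the concentric balls of ten times the radius are standard: each is a planar hexagon, or a union of five equilateral triangles around a cone point at the center. After shrinking $U$, the balls with the same centers and radii $t_iN(v)$ have the same properties in $S_v$. We may also assume that this cover has Lebesgue number at least a fixed multiple of $N(v)$. In particular, $T_v$ is simplicial for large $v$.

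Call \emph{pieces} the closed balls of the first kind, and the five closed triangles in each ball of the second kind. For large $v$, every triangle of $T_v$ lies in a piece. Develop each piece into $\bC$ along a fixed path from a cone point placed at $0$, so that $T_v$ becomes the standard triangulation. The image is cut out by rational linear inequalities in $(v,z)$. We name a directed edge of $T_v$ by a piece containing it, its initial point $z\in\calE$, and its direction.

After shrinking $U$ again, two pieces meet in $S_v$ only if they meet in $S_{v_0}$. In that case both lie in the tenfold enlargement of the larger ball. From the standard form of that ball, their common edges are identified by a single map $z\mapsto e_jz+\tau(v)$, with $j$ fixed and $\tau$ a $\bQ$-linear function. So the relation ``these two names denote the same directed edge'' is definable, with $v$ among the variables. The same then holds for reversing an edge, for passing to the next edge around a vertex, and for equality and adjacency of vertices.

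Now fix a directed edge $x_1x_2$. Every path $\gamma(y)$ has length $O(N(v))$, and by Lemma~\ref{lemmaturn} its code has at most three entries different from $3$. Cut the path at these entries, and then into parts shorter than the Lebesgue number. Each part lies in a ball. In a ball of the second kind it runs through boundedly many pieces, since it either goes through the center or sweeps an angle less than $\pi$. Hence $\gamma(y)$ consists of at most $k$ straight segments, each inside one piece, with $k$ independent of $v$, $x_1x_2$ and $y$.

A path of this form, with at most three code entries different from $3$, is specified by boundedly many integers. Its endpoint, its length, and the positions and values of those entries are definable from them. So the order on such paths is definable. Since $\gamma(y)$ is the least of them ending at $y$, the relation $\gamma(y)<\gamma(y')$ is definable.

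By Lemma~\ref{lemmaorder}, $T_v$ has a positive spiral if and only if, for some directed edge $x_1x_2$, this ordering of the vertices is a positive spiral. That is a first order condition, by Def.~\ref{defspiral}. Exchanging left and right handles the other spirals.
\end{proof}

\subsection{Proof of Thm.~\ref{thmlaw}}\label{prooflaw}
Let $X=\{Q=1\}\subset V^+$, and let $X^\circ$ be the open subset where $\Gamma$ acts freely. Its complement lies in a locally finite union of proper linear subspaces, so it has $\mu$-measure zero.

\smallskip

Fix $0<\epsilon<1$. By Thm.~\ref{thmthurston} iii) and Lemma~\ref{lemmacusp}, there is a compact set $Y\subset X$ such that all but $O(\epsilon n^9)$ orbits of lattice vectors with $Q(v)=n$ meet $\sqrt n\,Y$. Remove from $Y$ an open neighborhood of $Y\setminus X^\circ$ whose closure is compact and has measure less than $\epsilon$. By Prop.~\ref{prophl}, this loses a further $O(\epsilon n^9)$ orbits for large $n$. So we may assume $Y\subset X^\circ$.

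\smallskip

Take a partition of unity on $\Gamma\backslash X^\circ$. It gives finitely many compactly supported continuous functions $w_i\ge0$ on $X^\circ$, each supported in a cone as in Prop.~\ref{propdef}, such that $\sum_i\sum_{g\in\Gamma}w_i(gv)\le1$, with equality on $Y$. Let $\Sigma_i$ be the corresponding definable sets. For large $n$,
\begin{equation}\label{eqpartition}
F^+(n)=\sum_i\ \sum_{v\in\Sigma_i,\ Q(v)=n}w_i\left(\frac v{\sqrt n}\right)+O(\epsilon n^9),
\end{equation}
with an absolute implied constant.

\smallskip

By Presburger's theorem there is a modulus $q$ such that, within each class $A\in\Lambda/q\Lambda$, each $\Sigma_i$ is a Boolean combination of affine half-spaces. After division by $\sqrt n$, the bounding hyperplanes converge to linear hyperplanes, which meet $X$ in sets of measure zero. Thus Prop.~\ref{prophl} shows that the double sum in (\ref{eqpartition}) equals
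$$\Bigl(\sum_Am_A\,\fS_A(n)+o(1)\Bigr)n^9$$
for certain constants $m_A$.

\smallskip

Each $\fS_A$ is limit periodic. So there is a periodic function $\alpha_\epsilon$ with $n^{-9}F^+(n)=\alpha_\epsilon(n)+O(\epsilon)$ for all large $n$. Two periodic functions that are close for large $n$ are close everywhere. Hence the $\alpha_\epsilon$ converge uniformly as $\epsilon\to0$, and their limit $\alpha^+$ satisfies $n^{-9}F^+(n)=\alpha^+(n)+o(1)$. Replacing the sets $\Sigma_i$ by their complements gives $\alpha^-$.

\smallskip

The infimum of a limit periodic function equals its lower limit as $n\to\infty$. By Theorems \ref{thmno} and \ref{thmyes}, both $\alpha^+$ and $\alpha^-$ are therefore bounded below by a positive constant. Finally, if $\bar\alpha^\pm$ are the mean values, partial summation gives $\sum_{k\le n}F^\pm(k)\sim\frac1{10}\bar\alpha^\pm n^{10}$. The proportion of fullerenes with a spiral thus tends to $\bar\alpha^+/(\bar\alpha^++\bar\alpha^-)$, which lies strictly between $0$ and $1$. \qed

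%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
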